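\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newcommand{\R}{{\mathbb R}}
\newcommand{\C}{{\mathbb C}}
\newcommand{\F}{{\mathbb F}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\KL}{{\rm KL}}
\newcommand{\dist}{{\rm dist}}
\newcommand{\supp}{{\rm supp}}
\newcommand{\size}{{\rm size}}
\newcommand{\gain}{{\rm gain}}
\newcommand{\cost}{{\rm cost}}
\newcommand{\Cs}{C^{\rm s}}
\newcommand{\Cw}{C^{\rm w}}
\newcommand{\eps}{\varepsilon}

\newtheorem{prop}{Proposition}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{Sharp Thresholds for Stable Recovery from Phaseless Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
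We determine, to leading order as $k$ and $N/k$ grow, how many Gaussian phaseless measurements $\ell_1$ minimization needs in order to recover approximately $k$-sparse signals in $\R^N$ or $\C^N$. We first show that recovery of all signals is stable and instance optimal once $m$ exceeds $\Cs k\log(N/k)$ by an arbitrarily small proportion. The constant $\Cs$ is the value of an entropy problem, and lies in $[8.2,8.51]$ over $\R$ and in $[6.25,6.68]$ over $\C$. For a fixed signal the constant is $2\pi^2/(\pi^2-4)$ over $\R$ and $16/(16-\pi^2)$ over $\C$. We then prove that none of these four constants can be lowered, even for exactly sparse signals without noise.
\end{abstract}

\maketitle

\section{Introduction}

Let $\F$ be $\R$ or $\C$, and suppose that an approximately $k$-sparse signal $x_0\in\F^N$ is observed through a noisy version of $|Ax_0|$, where $A\in\F^{m\times N}$ and the modulus is taken entrywise. We study the recovery of $x_0$, up to a unimodular factor, by the program
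\begin{equation}\label{eq:l1}
\min\|z\|_1\quad\mbox{subject to}\quad\bigl\||Az|-|Ax_0|\bigr\|_2\le\rho .
\end{equation}
We write $\Sigma_k$ for the set of $k$-sparse vectors, and
$$
\sigma_k(x)_1:=\min_{z\in\Sigma_k}\|x-z\|_1,\qquad \dist_p(x,z):=\min_{|c|=1}\|x-cz\|_p .
$$

Wang and Xu \cite{WX} characterized exact recovery by a null space property. Voroninski and Xu \cite{VX} introduced the strong RIP and verified it for real Gaussian matrices with $m=O(k\log(N/k))$. The main theorem of Gao, Wang and Xu \cite[Theorem 3.1]{GWX} deduces from the strong RIP that every solution $\hat x$ of \eqref{eq:l1} obeys
\begin{equation}\label{eq:stable}
\dist_2(\hat x,x_0)\le D\Bigl(\rho+\frac{\sigma_k(x_0)_1}{\sqrt k}\Bigr).
\end{equation}
Thus $Ck\log(N/k)$ real Gaussian measurements suffice for \eqref{eq:stable}. Xia and Xu proved exact recovery in the complex case \cite{XX21}, and later obtained \eqref{eq:stable} and its $\ell_1$ analogue over both fields from a bi-Lipschitz condition \cite{XX25}. The latter is the strongest guarantee for \eqref{eq:l1} known to us. In all these results $C$ is a sufficiently large, unspecified constant. In another direction, Chen and Maleki \cite{CM} recently achieved instance optimality by an efficient algorithm, using $k^3$ measurements up to logarithmic factors.

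More is known for real linear measurements. Donoho and Tanner \cite{DT} showed that, in the limit $k/N\to0$, one can take $C=2+o(1)$ for a fixed signal and $C=2e+o(1)$ for all signals at once. These are called the {\em weak} and {\em strong} thresholds. A precise transition is also known when only the phases are observed \cite{CLM}, a problem that can be linearized. The constraint in \eqref{eq:l1} is not convex, and to our knowledge neither of its thresholds has been found.

This paper determines both. The weak constants are
\begin{equation}\label{eq:Cw}
\Cw_\R:=\frac{2\pi^2}{\pi^2-4}\approx3.363,\qquad \Cw_\C:=\frac{16}{16-\pi^2}\approx2.610 .
\end{equation}
The strong constant $\Cs_\F$ is the value of a variational problem that does not involve $k$, $m$ or $N$ (Definition \ref{de:model}), and we prove that
\begin{equation}\label{eq:bounds}
8.2\le\Cs_\R\le8.51,\qquad 6.25\le\Cs_\C\le6.68 .
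\end{equation}
Our main result, Theorem \ref{th:main}, shows that for every $\eps>0$ there is $D=D(\eps)$ such that, for all $1\le k\le N$,
$$
m\ge(\Cs_\F+\eps)\,k\log(DN/k)
$$
Gaussian measurements give \eqref{eq:stable} and its $\ell_1$ analogue for all $x_0$, with high probability. For a fixed $x_0$ the same holds with $\Cw_\F$. Theorems \ref{th:weak} and \ref{th:strong} show that recovery fails when $+\eps$ is replaced by $-\eps$ and $k$, $N/k$ are large. In particular, the analogy with compressed sensing stops at the order of magnitude. Since $8.2>1.5\cdot2e$, losing the signs raises the number of measurements needed for uniform $\ell_1$ recovery by more than one half.

We do not obtain a closed form for $\Cs_\F$. Also, the thresholds are specific to Gaussian matrices, and we do not address how to solve \eqref{eq:l1} efficiently.

\section{Auxiliary Results}

Let $d=\dim_\R\F\in\{1,2\}$ and let $\gamma$ be the standard Gaussian measure on $\F=\R^d$. Throughout, $A=\tilde A/\sqrt m$, where $\tilde A\in\F^{m\times N}$ has independent entries of law $\gamma$. We put
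$$
r(x,z):=\bigl\||Ax|-|Az|\bigr\|_2,\qquad L:=\log(N/k),\qquad\lambda:=\sqrt{2L/m}.
$$
The vector $z_S$ agrees with $z$ on $S$ and vanishes elsewhere. Most lemmas are stated in the range
\begin{equation}\label{eq:range}
kL\le m\le10kL,\qquad\mbox{that is,}\qquad 1/5\le\lambda^2k\le2 .
\end{equation}

For a random vector $G\in\F^J$ and $I\subseteq J$, let $\KL(G_I)$ be the relative entropy of the law of $(G_j)_{j\in I}$ with respect to $\gamma^I$. We use the following standard facts; see \cite{CT} for (F1)--(F3) and \cite{Ta} for (F4)--(F5).
\begin{itemize}
\item[(F1)] $\KL$ is convex in the law. If $\KL(G)<\infty$, then $I\mapsto\KL(G_I)$ is nondecreasing and supermodular:
$$\KL(G_{I\cup I'})+\KL(G_{I\cap I'})\ge\KL(G_I)+\KL(G_{I'}).$$
\item[(F2)] $\E f(G)+\KL(G)\ge-\log\int e^{-f}d\gamma^J$ for every $f\ge0$.
\item[(F3)] The empirical distribution of $n$ independent samples from a law on $M$ points has relative entropy greater than $y$ with respect to that law with probability at most $(n+1)^Me^{-ny}$.
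\item[(F4)] (Talagrand's inequality.) A random variable $Y\in\F$ can be coupled with $\xi\sim\gamma$ so that $\E|Y-\xi|^2\le2\KL(Y)$.
\item[(F5)] A $1$-Lipschitz function of a standard Gaussian vector exceeds its mean by $t$ with probability at most $e^{-t^2/2}$.
\end{itemize}

\begin{lemma}\label{le:upper}
Assume \eqref{eq:range}, and let $K\le L$ be a positive integer. With probability at least $1-e^{-m/2}$,
\begin{equation}\label{eq:up1}
\|Av\|_2\le(1+9/\sqrt K)\,\lambda\sqrt{Kk}\,\|v\|_2\qquad\mbox{for all }v\in\Sigma_{Kk}.
\end{equation}
On this event, if $v\in\F^N$ and $v^{(1)}$ consists of its $Kk$ largest entries, then
\begin{equation}\label{eq:up2}
\|Av\|_2\le(1+9/\sqrt K)\,\lambda\bigl(\sqrt{Kk}\,\|v^{(1)}\|_2+\|v\|_1\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Let $s=Kk$. Treating real and imaginary parts separately, an $m\times s$ submatrix of $\tilde A$ has expected norm at most $2\sqrt m+2\sqrt s$. There are at most $e^{s(L+1)}$ such submatrices. By (F5), with the stated probability they all have norm at most
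$$
3\sqrt m+2\sqrt s+\sqrt{2s(L+1)}\le\sqrt{2sL}\,\Bigl(\frac{3\sqrt5}{\sqrt K}+\sqrt{\frac2L}+1+\frac1{2L}\Bigr).
$$
This gives \eqref{eq:up1}. For \eqref{eq:up2}, split $v$ into blocks $v^{(1)},v^{(2)},\dots$ of $s$ entries in decreasing order of modulus, and use $\sqrt s\|v^{(i+1)}\|_2\le\|v^{(i)}\|_1$.
\end{proof}

We now define the strong constant. For $a,b,y\in\F^J$ and $w\in\R^J$ set
$$
\ell_{a,b}(y):=\Bigl|\sum_ja_jy_j\Bigr|-\Bigl|\sum_jb_jy_j\Bigr|,\quad
\Gamma(a,b):=\min_{|c|\le1}\|a-cb\|_2,\quad w(I):=\sum_{j\in I}w_j .
$$

\begin{definition}\label{de:model}{\rm
A {\em model} $\M$ consists of a finite set $J=J_0\sqcup J_1$, weights $w_j\ge0$, vectors $a,b\in\F^J$ with $a_j=0$ for $j\in J_1$, and a random vector $G\in\F^J$ such that
\begin{equation}\label{eq:entropy}
\KL(G_I)\le w(I)\qquad\mbox{for all }I\subseteq J.
\end{equation}
We set $\size(\M):=w(J_0)$ and
\begin{align*}
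\gain(\M)&:=\sum_{j\in J_0}\sqrt{2w_j}\,(|a_j|-|b_j|),\\
\cost(\M)&:=\bigl(\E\,\ell_{a,b}(G)^2\bigr)^{1/2}+\sum_{j\in J_1}\sqrt{2w_j}\,|b_j| .
\end{align*}
The model is {\em bad} if $\cost(\M)<\gain(\M)$, and
$$
\Cs_\F:=\sup\{1/\size(\M):\ \M\mbox{ is bad}\}.
$$
}\end{definition}

A model describes a signal $x=\sum a_jv_j$ and a competitor $z=\sum b_jv_j$, where $v_j$ is the normalized indicator of a block of about $w_jm/L$ coordinates. The blocks in $J_0$ cover the support of $x$, and $G$ is a randomly chosen row of $(\tilde Av_j)_{j\in J}$. The blocks indexed by $I$ can be placed in about $e^{mw(I)}$ ways, which accounts for \eqref{eq:entropy}. The next lemma, on which the recovery results rest, says that every pair $(x,z)$ is approximately described by a model.

\begin{lemma}\label{le:main}
For each $\delta\in(0,1)$ there are $L_0,c>0$ such that the following holds under \eqref{eq:range} when $L\ge L_0$.

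{\rm(i)} With probability at least $1-e^{-cm}$, for all $S$ with $|S|\le k$ and all $x,z\in\F^N$ with
\begin{equation}\label{eq:normal}
\supp(x)\subseteq S,\qquad\|x-z\|_2+\lambda\|z_{S^c}\|_1\le1,
\end{equation}
there is a model $\M$ such that
\begin{align}
\cost(\M)&\le r(x,z)+\lambda\|z_{S^c}\|_1+\delta,&\Gamma(a,b)&\ge\Gamma(x,z_S)-\delta,\label{eq:m1}\\
\gain(\M)&\ge\lambda(\|x\|_1-\|z_S\|_1)-\delta,&\size(\M)&\le kL/m+\delta.\label{eq:m2}
\end{align}

{\rm(ii)} If $S$ is fixed in advance, the same holds with \eqref{eq:m2} replaced by $\size(\M)\le\delta$.
\end{lemma}

\begin{remark}{\rm
The proof is in the Appendix. Montanari and Zhou \cite{MZ} used entropy, transport and second moment bounds to study the empirical laws of Gaussian projections, without sparsity and with $m$ proportional to $N$. Our approach is of the same kind. Constraints on all subsets, as in \eqref{eq:entropy}, are familiar from the generalized random energy model \cite{De} and the multivariate covering lemma \cite{EK}.
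}\end{remark}

\section{Stable Recovery of Real and Complex Signals}

\subsection{Stability Results}

Let $\chi_\nu,\chi_\nu'$ be independent chi variables with $\nu$ degrees of freedom. For $\beta>0$ and $t\ge0$ put
$$
\Psi_\nu(t,\beta):=\E\,e^{-\beta(\chi_\nu-t\chi'_\nu)^2/2},\qquad
\Lambda(\beta):=-\log\,\sup_{t\ge0}\Psi_d(t,\beta).
$$

\begin{lemma}\label{le:exp}
{\rm(i)} $\Psi_\nu(t,\beta)$ is nonincreasing in $\nu$. If $y=\beta t/\sqrt{1+\beta+\beta t^2}\in[0,\sqrt\beta)$ and $\Theta=\pi/2+\arctan y$, then
\begin{equation}\label{eq:Psi}
\Psi_1=\frac{2\Theta}{\pi}\Bigl(\frac{1-y^2/\beta}{1+\beta}\Bigr)^{1/2},\qquad
\Psi_2=(1+y\Theta)\,\frac{1-y^2/\beta}{1+\beta}.
\end{equation}

{\rm(ii)} If $\xi\sim\gamma^J$ and $\Gamma(a,b)=1$, then $\E\,e^{-\beta\ell_{a,b}(\xi)^2/2}\le e^{-\Lambda(\beta)}$.
\end{lemma}

\begin{proof}
(i) Substitute $\chi_\nu=\sqrt s\,e^{u/2}$ and $\chi_\nu'=\sqrt s\,e^{-u/2}$, integrate over $s$, and translate $u$. This gives
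$$
\Psi_\nu=\frac{\int_\R(P\cosh u-\beta t)^{-\nu}du}{\int_\R(\cosh u)^{-\nu}du},\qquad
P:=\sqrt{(1+\beta)(1+\beta t^2)}\ge1+\beta t .
$$
Let $K=P/(P-\beta t)\ge1$. Put $v=K(\cosh u-1)$ in the numerator and $v=\cosh u-1$ in the denominator. Then
$$
\Psi_\nu=(P-\beta t)^{-\nu}\,\E\sqrt{\frac{V_\nu+2}{V_\nu+2K}},
$$
where $V_\nu>0$ has density proportional to $(1+v)^{-\nu}(v(v+2))^{-1/2}$. The square root is a nondecreasing function of $V_\nu$. The likelihood ratios are monotone, so $V_\nu$ decreases stochastically with $\nu$. Hence both factors are nonincreasing in $\nu$. Formula \eqref{eq:Psi} follows from
$$
\int_\R\frac{du}{P\cosh u-h}=\frac{\pi+2\arcsin(h/P)}{\sqrt{P^2-h^2}}
$$
and its derivative in $h$, taken at $h=\beta t$.

(ii) If $b=0$, the expectation is $\Psi_d(0,\beta)$. Otherwise multiply $b$ by a unimodular scalar so that the projection of $a$ onto $\F b$ is $cb$ with $c\ge0$. Let $X=\sum a_j\xi_j$ and $Z=\sum b_j\xi_j$.

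Suppose that $c\le1$. Then $\|a-cb\|_2=1$, so $X-cZ$ has law $\gamma$ and is independent of $Z$. We use the Poisson mixture form of the noncentral chi-square law, which leads to Kibble's distribution \cite{Ki}. Given $Z$, draw $n$ from the Poisson law of mean $c^2|Z|^2/2$, and then draw $|X|$ as $\chi_{d+2n}$. Given $n$, the variable $|Z|$ is independent of $|X|$ and has density proportional to $s^{d+2n-1}e^{-s^2/(2t^2)}$, where $t^{-2}=\|b\|_2^{-2}+c^2$. So the expectation is an average of the numbers $\Psi_{d+2n}(t,\beta)$, and (i) applies.

Suppose that $c>1$. Then $u=a-b$ is a unit vector, and $b=\alpha u+b'$ with $\alpha>0$ and $b'\perp u$. The variables $U=\sum u_j\xi_j$ and $Z'=\sum b'_j\xi_j$ are independent. Condition on $U$, rotate so that $U>0$, and condition also on ${\rm Im}\,Z'$. Now $|Z+U|-|Z|$ is an odd nondecreasing function of $(\alpha+\frac12)U+{\rm Re}\,Z'$, and ${\rm Re}\,Z'$ is a centered Gaussian variable. The expectation therefore does not decrease when $\alpha$ is replaced by $0$. The resulting pair $(u+b',b')$ falls under the cases already treated.
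\end{proof}

By \eqref{eq:Psi}, $\Lambda(\beta)\to\infty$ as $\beta\to\infty$. Using $\arctan y\le y$ and $\log(1+s)\le s$, and maximizing a quadratic in $y$, we also find for $\beta<1$ that
$$
\Lambda(\beta)\ge\frac{\log(1+\beta)}2-\frac{2\beta}{\pi^2}\quad(d=1),\qquad
\Lambda(\beta)\ge\log(1+\beta)-\frac{\pi^2\beta}{16(1-\beta)}\quad(d=2).
$$
Consequently
\begin{equation}\label{eq:small}
\liminf_{\beta\downarrow0}\Lambda(\beta)/\beta\ge1/\Cw_\F .
\end{equation}

The lower bound in the next lemma does not depend on the weights in $J_1$.

\begin{lemma}\label{le:cost}
For every model $\M$ and every $\beta>0$,
$$
\cost(\M)^2\ge\frac{2\bigl(\Lambda(\beta)-\size(\M)\bigr)}{\beta}\,\Gamma(a,b)^2 .
$$
\end{lemma}

\begin{proof}
Let $W=\size(\M)$. By homogeneity and continuity we may assume that $\Gamma(a,b)=1$ and that $w_j>0$ on $J_1$. Write $J_1=\{1,\dots,n\}$ with $|b_j|/\sqrt{w_j}$ nonincreasing. Put
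$$
H_j=\KL(G_{J_0\cup\{1,\dots,j\}}),\qquad e_j=(H_j-W)_+-(H_{j-1}-W)_+ .
$$
By \eqref{eq:entropy} we have $H_0\le W$ and $e_1+\dots+e_j\le w_1+\dots+w_j$. Also $0\le e_j\le H_j-H_{j-1}$.

Apply (F4) conditionally on $(G_{J_0},G_1,\dots,G_{j-1})$, as in the tensorization argument of \cite{Ta}. Using fresh randomness for each $j$, we obtain $\xi_j\sim\gamma$, independent of these variables and of all earlier auxiliary randomness, with $\E|G_j-\xi_j|^2\le2(H_j-H_{j-1})$. Let $G'_{J_0}=G_{J_0}$. For $j\in J_1$, toss an independent coin to set $G'_j=\xi_j$ with probability $e_j/(H_j-H_{j-1})$, and $G'_j=G_j$ otherwise. (If $H_j=H_{j-1}$, then $\xi_j=G_j$ and no coin is needed.) Then $\E|G_j-G_j'|^2\le2e_j$.

We claim that $\KL(G')\le W$. If $H_n\le W$, then $G'=G$. Otherwise let $i$ be the first index with $H_i>W$. The coordinates before $i$ are unchanged, and those after $i$ are independent standard Gaussians. The probability used at $i$ is $p=(H_i-W)/(H_i-H_{i-1})$, so convexity gives $\KL(G')\le(1-p)H_i+pH_{i-1}=W$.

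Next, $\sqrt{2e_j}\le\sqrt{2w_j}+(e_j-w_j)/\sqrt{2w_j}$. Summation by parts therefore gives $\sum_{J_1}|b_j|\sqrt{2e_j}\le\sum_{J_1}|b_j|\sqrt{2w_j}$. By the triangle inequality, $(\E\,\ell_{a,b}(G')^2)^{1/2}\le\cost(\M)$. Now (F2) and Lemma \ref{le:exp}(ii) yield $\frac\beta2\cost(\M)^2+W\ge\Lambda(\beta)$.
\end{proof}

As a first application we obtain a lower Lipschitz bound. Unlike those of \cite{GWX,XX25}, it does not require $m/(kL)$ to be large.

\begin{lemma}\label{le:lip}
There are absolute constants $L_0,c,\theta>0$ such that, under \eqref{eq:range} with $L\ge L_0$, with probability at least $1-e^{-cm}$,
$$
r(x,z)\ge\theta\,\dist_2(x,z)\qquad\mbox{whenever }|\supp(x)\cup\supp(z)|\le k .
$$
\end{lemma}

\begin{proof}
We may assume that $\|x\|_2\ge\|z\|_2$ and $\|x-z\|_2=\dist_2(x,z)=1$. Write $\langle x,z\rangle=\alpha\|x\|_2\|z\|_2$ with $\alpha\in[0,1]$. If $\|z\|_2\le\alpha\|x\|_2$, then $\Gamma(x,z)=1$. Otherwise $\Gamma(x,z)^2=(1-\alpha^2)\|x\|_2^2$, and
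$$
1=\Gamma(x,z)^2+(\|z\|_2-\alpha\|x\|_2)^2\le2\,\Gamma(x,z)^2 .
$$
Since $\Lambda(\beta)\to\infty$, Lemma \ref{le:cost} provides $\theta_0>0$ with $\cost(\M)\ge\theta_0\Gamma(a,b)$ for all models of size at most $2$. By Lemma \ref{le:main}(i), $r(x,z)+\delta\ge\theta_0(1/\sqrt2-\delta)$. A small absolute $\delta$ finishes the proof.
\end{proof}

\subsection{The Size of the Strong Constant}

\begin{prop}\label{pr:bounds}
We have $\Cs_\F\le(1+\beta)/\Lambda(\beta)$ for every $\beta>0$, and \eqref{eq:bounds} holds.
\end{prop}

\begin{proof}
{\em Upper bounds.} Let $\M$ be bad, of size $W$. Since $|a_j|-|b_j|\le|a_j-cb_j|$ for $|c|\le1$, we have $\gain(\M)\le\sqrt{2W}\,\Gamma(a,b)$. Lemma \ref{le:cost} then gives $\Lambda(\beta)-W<\beta W$, which is the first assertion.

Take $\beta=2$ and let $g(y)=\log\Psi_d$, as given by \eqref{eq:Psi}. For $d=1$ the function $\log\Theta$ is concave, so $g''\le-1/2$. Moreover
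$$
g(1/\sqrt3)=\frac12\log\frac{40}{81}<-0.35278,\qquad 0<g'(1/\sqrt3)=\frac9{8\pi}-\frac{\sqrt3}5<0.012 .
$$
Hence $\Lambda(2)>0.35278-0.012^2>0.3526$, and $\Cs_\R\le8.51$. For $d=2$ the function $q=1+y\Theta$ is log-concave, because
$$
qq''=\frac{2(1+y\Theta)}{(1+y^2)^2}\le\Bigl(\Theta+\frac y{1+y^2}\Bigr)^2=(q')^2.
$$
So $g''\le-1$. Since $g(3/4)<-0.4502$ and $|g'(3/4)|<0.031$, we get $\Lambda(2)>0.4497$ and $\Cs_\C\le6.68$.

{\em Lower bounds.} Let $\psi(y)=\log\E e^{y\chi_d}-y^2/2$. In terms of the standard normal density $\phi$ and distribution function $\Phi$,
$$
e^{\psi(y)}=2\Phi(y)\quad(d=1),\qquad e^{\psi(y)}=\sqrt{2\pi}\,\bigl(\phi(y)+y\Phi(y)\bigr)\quad(d=2).
$$
The derivative $\psi'''(y)$ is the third central moment of the density $f(s)\propto s^{d-1}e^{ys-s^2/2}$ on $(0,\infty)$. Call its mean $\bar s$. As $(\log f)''$ is nondecreasing, $u\mapsto\log f(\bar s+u)-\log f(\bar s-u)$ is convex on $[0,\bar s)$, and it vanishes at $0$. Thus there is $u_0$ such that $f(\bar s+u)-f(\bar s-u)$ is nonpositive for $0<u<u_0$ and nonnegative for $u>u_0$. It follows that
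$$
\psi'''(y)=\int_0^\infty(u^3-u_0^2u)\bigl(f(\bar s+u)-f(\bar s-u)\bigr)du\ge0 .
$$
So $\psi(y)/y=\int_0^1\psi'(sy)\,ds$ is convex, and lies above its tangent at any $y_0>0$. This proves
\begin{equation}\label{eq:minorant}
\psi(y)\ge\alpha y-\tau y^2/2\qquad(y\ge0)
\end{equation}
whenever $\alpha\le2\psi(y_0)/y_0-\psi'(y_0)$ and $\tau\ge2\psi(y_0)/y_0^2-2\psi'(y_0)/y_0$. We use the following values, where $\mu=\E\chi_d$.
$$
\begin{array}{c|ccccccc}
d&y_0&\psi(y_0)&\psi'(y_0)&\alpha&\tau&\mu^2/d&W\\\hline
1&0.8&0.45507\ldots&0.36756\ldots&0.77&0.504&2/\pi&1/8.2\\
2&1.4&1.28126\ldots&0.63984\ldots&1.19&0.394&\pi/4&1/6.25
\end{array}
$$

We construct a bad model of size $W$. For $\beta\ge0$ let
$$
J=J_0=\{1,2\},\quad w=(W,0),\quad a=(1,0),\quad b=(0,t),\quad t=\frac{\alpha\mu\sqrt{1+\beta}}{d(1+\tau\beta)} .
$$
Let $G_2\sim\gamma$. Given $G_2$, let $G_1$ have density proportional to $e^{-\beta(|G_1|-t|G_2|)^2/2}$ with respect to $\gamma$. The logarithm of the normalizing integral is
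$$
-\frac d2\log(1+\beta)-\frac{y^2}{2\beta}+\psi(y),\qquad y=\frac{\beta t|G_2|}{\sqrt{1+\beta}} .
$$
Taking expectations and using \eqref{eq:minorant}, we obtain, with $p=\alpha^2\mu^2/d$,
\begin{equation}\label{eq:h}
2\KL(G)+\beta\,\E\,\ell_{a,b}(G)^2\le h(\beta):=d\log(1+\beta)-\frac{p\beta}{1+\tau\beta}.
\end{equation}
The arithmetic--geometric mean inequality gives $(1+\tau\beta)^3\ge\frac{27}4\tau^2(1-\tau)(1+\beta)^2$. In both cases $8p<27d\tau(1-\tau)$, so $h$ is concave. Its tangent at $\beta=2$ shows that
$$
h(\beta)\le0.2433+0.2398\beta\quad(d=1),\qquad h(\beta)\le0.3157+0.3188\beta\quad(d=2).
$$
Thus $h(\beta)<2W(1+\beta)$ for all $\beta\ge0$.

Now $\KL(G)$ is continuous in $\beta$ and vanishes at $0$. If it equals $W$ for some $\beta$, then \eqref{eq:h} gives $\E\,\ell_{a,b}(G)^2<2W$ there. Otherwise it stays below $W$, and $\E\,\ell_{a,b}(G)^2\le h(\beta)/\beta<2W$ for large $\beta$. Either way \eqref{eq:entropy} holds and the cost is less than the gain $\sqrt{2W}$.
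\end{proof}

\subsection{The Main Theorem}

\begin{theorem}\label{th:main}
For each $\eps\in(0,1)$ there are $D,c>0$ such that the following holds for all $1\le k\le N$.

{\rm(i)} If $m\ge(\Cs_\F+\eps)k\log(DN/k)$, then with probability at least $1-e^{-cm}$,
\begin{equation}\label{eq:main}
\dist_p(z,x_0)\le Dk^{\frac1p-\frac12}\Bigl(\bigl\||Az|-|Ax_0|\bigr\|_2+\frac{\sigma_k(x_0)_1}{\sqrt k}\Bigr)
\end{equation}
for all $p\in[1,2]$ and all $x_0,z\in\F^N$ with $\|z\|_1\le\|x_0\|_1$. In particular, every solution of \eqref{eq:l1} satisfies \eqref{eq:stable}.

{\rm(ii)} If $x_0\in\F^N$ is fixed and $m\ge(\Cw_\F+\eps)k\log(DN/k)$, then the same conclusions hold for this $x_0$ with probability at least $1-e^{-cm}$.
\end{theorem}

\begin{proof}
Let $C$ stand for $\Cs_\F$ in (i) and for $\Cw_\F$ in (ii), so that $2\le C\le8.51$. Constants implied by $\lesssim$ depend only on $\eps$.

{\em Step 1: reductions.} Take $D$ to be an integer. We can append independent columns to $A$ until there are $DN$ of them, and pad all vectors with zeros. It therefore suffices to treat $m\ge(C+\eps)kL$ with $L$ large in terms of $\eps$.

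We may further assume that $m$ equals $m_0=\lceil(C+\eps)kL\rceil$. Indeed, for larger $m$ form $n=\lfloor m/m_0\rfloor$ disjoint groups of $m_0$ rows, each rescaled by $\sqrt{m/m_0}$. At least half of them satisfy the conclusion, except with probability $2^ne^{-cm_0n/2}\le e^{-cm/8}$. For any pair $(x_0,z)$, one of these groups has residual at most $2r(x_0,z)$.

Let $k'=\lfloor(1+\eps/20)k\rfloor$. Condition \eqref{eq:range} holds with $k'$, and also with $2k'$, in place of $k$. We work on the events of Lemma \ref{le:upper} (with $K=1$) and Lemma \ref{le:main} for $k'$, and of Lemma \ref{le:lip} for $2k'$. From now on $\lambda$ refers to $k'$, so that
$$
\frac{\lambda^2k'}2=\frac{k'\log(N/k')}m\le W:=\frac{1+\eps/20}{C+\eps}<\frac1C .
$$
Fix $\kappa\in(0,1)$ with $(1+\kappa)^2W<1/C$. Let $S$ index the $k'$ largest entries of $x_0$, and set
$$
x=(x_0)_S,\qquad r=r(x,z),\qquad g=\lambda(\|x\|_1-\|z_S\|_1),\qquad q=\lambda\|z_{S^c}\|_1 .
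$$
Multiply $z$ by a unimodular scalar so that $\|x-z\|_2=\dist_2(x,z)$.

{\em Step 2.} We claim that, if the parameter $\delta$ of Lemma \ref{le:main} is small in terms of $\eps$, then
\begin{equation}\label{eq:cone}
(1+\kappa)g\le r+q+3\delta\bigl(\|x-z\|_2+q\bigr).
\end{equation}
By homogeneity assume that $\|x-z\|_2+q=1$, and let $\M$ be the model given by that lemma.

In case (i), multiply the weights in $J_0$ by $(1+\kappa)^2$. This produces a model with the same cost and with gain $(1+\kappa)\gain(\M)$. Its size is at most $(1+\kappa)^2(W+\delta)<1/\Cs_\F$, so it is not bad. Hence $(1+\kappa)(g-\delta)\le r+q+\delta$.

In case (ii) the set $S$ is fixed and $\size(\M)\le\delta$. By \eqref{eq:small} and Lemma \ref{le:cost}, for small $\delta$ we have $\cost(\M)\ge(1+\kappa)\sqrt{2W}\,\Gamma(a,b)$. On the other hand,
$$
g\le\lambda\sqrt{k'}\,\Gamma(x,z_S)\le\sqrt{2W}\,\Gamma(a,b)+\delta .
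$$
Again $(1+\kappa)(g-\delta)\le r+q+\delta$, and \eqref{eq:cone} follows.

{\em Step 3.} Let $T$ index the $k'$ largest entries of $z$ outside $S$, and let $v=z-z_{S\cup T}$. Then $\|v\|_2\le\|z_{S^c}\|_1/\sqrt{k'}\le\sqrt5\,q$, and $\|Av\|_2\le20q$ by \eqref{eq:up2}. Lemma \ref{le:lip}, applied to $x$ and $z_{S\cup T}$, gives
\begin{equation}\label{eq:dist}
\|x-z\|_2\le\theta^{-1}(r+20q)+\sqrt5\,q\le D_1(r+q)
\end{equation}
with $D_1$ absolute. Require also that $3\delta(D_1+1)\le\kappa/2$. Then \eqref{eq:cone} becomes
$$
(1+\kappa)g\le(1+\kappa/2)(r+q).
$$
Write $\sigma=\sigma_k(x_0)_1$. Since $\|z\|_1\le\|x_0\|_1\le\|x\|_1+\sigma$, we have $g\ge q-\lambda\sigma$. Therefore $q\le4(r+\lambda\sigma)/\kappa$. Together with \eqref{eq:dist} and $\|x-z\|_1\le\sqrt{k'}\|x-z\|_2+q/\lambda$, this gives
$$
\|x-z\|_2+\|x-z\|_1/\sqrt k\lesssim r+\sigma/\sqrt k .
$$

Finally let $y=x_0-x$. Then $\|y\|_1\le\sigma$ and $\|y\|_\infty\le\sigma/(k'-k+1)\le20\sigma/(\eps k)$. So $\|y\|_2\lesssim\sigma/\sqrt k$, and $\|Ay\|_2\lesssim\sigma/\sqrt k$ by \eqref{eq:up2}. As $r\le r(x_0,z)+\|Ay\|_2$, we obtain \eqref{eq:main} for $p=1$ and $p=2$ with the same unimodular scalar. H\"older's inequality gives the remaining $p$.
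\end{proof}

\begin{remark}{\rm
With $\rho=0$ and $p=1$, part (i) is the phaseless instance optimality of the $\ell_1$ decoder studied in \cite{GWX,XX25}. The theorem also covers data $|Ax_0|+e$ with $\|e\|_2\le\rho$. In that case $x_0$ is feasible, and every feasible $z$ has $r(x_0,z)\le2\rho$.
}\end{remark}

\section{Sharpness of the Thresholds}

We say that {\em recovery fails at $x$} if some $z$ satisfies $|Az|=|Ax|$ and $\|z\|_1<\|x\|_1$. If this happens for some $x\in\Sigma_k$, then \eqref{eq:stable} is false for $x_0=x$ and $\rho=0$, whatever the value of $D$.

\subsection{Removing a Residual}

The following is a form of the quotient property of Gaussian matrices \cite{Wo}, in which we keep track of the leading constant.

\begin{lemma}\label{le:quot}
Let $\delta>0$, assume \eqref{eq:range}, and let $L$ be large in terms of $\delta$. With probability at least $1-e^{-m/2}$, recovery fails at every $x$ for which there is a $z$ with
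$$
(1+\delta)\,r(x,z)<\lambda(\|x\|_1-\|z\|_1).
$$
\end{lemma}

\begin{proof}
Take $m$ disjoint groups of $n=\lfloor N/m\rfloor$ coordinates. Let $V$ be the set of vectors that have one entry $1/m$ in each group and vanish elsewhere. They have $\ell_1$ norm $1$ and $\ell_2$ norm $1/\sqrt m$. View $\tilde A$ as a real $dm\times N$ matrix. Gordon's min--max inequality \cite{Go} states that, with $g\in\R^N$ and $h\in\R^{dm}$ standard Gaussian,
$$
\E\min_{\|u\|_2=1}\max_{v\in V}\langle u,\tilde Av\rangle\ge\E\max_{v\in V}\langle g,v\rangle-\frac{\E\|h\|_2}{\sqrt m}.
$$
The first term on the right is the expected maximum of $n\ge\lfloor e^L/(10L)\rfloor$ independent standard normal variables, and the second is at most $\sqrt d$. So the right side is at least $(1-o(1))\sqrt{2L}$ as $L\to\infty$. By (F5), the min--max falls below its mean by $1$ with probability at most $e^{-m/2}$. Outside this event, the convex hull of $AV$ contains the ball of radius $\lambda/(1+\delta)$.

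Given $x$ and $z$, choose $y\in\F^m$ with $|Az+y|=|Ax|$ and $\|y\|_2=r(x,z)$. Then $y=Av$ for some $v$ with $\lambda\|v\|_1\le(1+\delta)r(x,z)$, and $z+v$ shows that recovery fails at $x$.
\end{proof}

\subsection{The Case of a Fixed Signal}

\begin{theorem}\label{th:weak}
For each $\eps\in(0,1)$ there are $k_0,c>0$ with the following property. Let $\min\{k,N/k\}\ge k_0$ and $m\le(\Cw_\F-\eps)k\log(N/k)$. If $x_0$ has exactly $k$ nonzero entries, all of the same modulus, then recovery fails at $x_0$ with probability at least $1-e^{-ck\log(N/k)}$.
\end{theorem}

\begin{proof}
Failure persists when rows are deleted, so let $m=\lfloor(\Cw_\F-\eps)kL\rfloor$. Normalize so that $\|x_0\|_2=1$. Let $\omega=(\E\chi_d)^2/d$, which is $2/\pi$ or $\pi/4$. Let $z$ have a single nonzero entry $\omega$, placed outside the support of $x_0$. Then
$$
\E\,r(x_0,z)^2=\E(\chi_d-\omega\chi_d')^2=d(1-\omega^2)=2/\Cw_\F,
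$$
whereas
$$
\lambda(\|x_0\|_1-\|z\|_1)\ge\sqrt{2/(\Cw_\F-\eps)}-\sqrt{2/k}.
$$
The residual is a $(2/\sqrt m)$-Lipschitz function of $\tilde A$. The result follows from (F5) and Lemma \ref{le:quot}.
\end{proof}

This proof explains the gap between $\Cw_\R$ and the linear constant $2$. A single spike has negligible $\ell_1$ norm compared with $x_0$, yet the moduli of its measurements already account for a fixed share of $|Ax_0|$.

\subsection{The Case of All Sparse Signals}

\begin{theorem}\label{th:strong}
For each $\eps\in(0,1)$ there are $k_0,c>0$ with the following property. If $\min\{k,N/k\}\ge k_0$ and $m\le(\Cs_\F-\eps)k\log(N/k)$, then with probability at least $1-e^{-ck\log(N/k)}$ recovery fails at some $x\in\Sigma_k$.
\end{theorem}

\begin{proof}
As before let $m=\lfloor(\Cs_\F-\eps)kL\rfloor$. Fix a bad model $\M$ with $\size(\M)<1/(\Cs_\F-\eps)$. We find a copy of it among the columns of $A$ by a truncated second moment argument, followed by concentration in the manner of Frieze \cite{Fr}. Implied constants may depend on $\M$. Put $\ell_0=(\E\,\ell_{a,b}(G)^2)^{1/2}$ and
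$$
\tau=\frac{\gain(\M)-\cost(\M)}5,\qquad\theta=\frac{\tau^2}{10(\|a\|_2+\|b\|_2)^2}.
$$

Truncate the density of $G$ with respect to $\gamma^J$ to the interval $[1/B,B]$, and renormalize. As $B\to\infty$, the second moment of $\ell_{a,b}$ and all marginal entropies converge to their original values, by dominated convergence. We may therefore replace $G$ by a vector whose density $f$ has bounded logarithm and for which
$$
\bigl(\E\,\ell_{a,b}(G)^2\bigr)^{1/2}\le\ell_0+\tau,\qquad\KL(G_I)\le w(I)+\theta\quad(I\subseteq J).
$$

{\em Step 1: the candidates.} Let $k_j=\lfloor w_jm/L\rfloor+1$ and $s=\sum_jk_j=O(k)$. Partition $[s]=\{1,\dots,s\}$ into classes $P_j$ of size $k_j$. Take $s$ disjoint groups of $n=\lfloor N/s\rfloor$ columns, indexed by $[s]$. A {\em selection} $\pi$ picks one column from each group. Let $v_j$ be $k_j^{-1/2}$ times the indicator of the columns picked from the groups in $P_j$, and set $x_\pi=\sum a_jv_j$ and $z_\pi=\sum b_jv_j$. For large $k$ we have $\sum_{J_0}k_j\le k$, so $x_\pi\in\Sigma_k$. Since $w_j\le\lambda^2k_j/2\le w_j+1/k$,
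\begin{equation}\label{eq:gap}
\lambda(\|x_\pi\|_1-\|z_\pi\|_1)=\ell_0+5\tau+O(k^{-1/2}).
\end{equation}

{\em Step 2: entropy of partial selections.} Let $Y\in\F^s$ have density
$$
F(y)=f\Bigl(\bigl(k_j^{-1/2}\textstyle\sum_{l\in P_j}y_l\bigr)_{j\in J}\Bigr)
$$
with respect to $\gamma^s$, and let $F_I$ be the density of $Y_I$. We claim that
\begin{equation}\label{eq:partial}
\KL(Y_I)\le|I|L/m+\theta\qquad\mbox{for all }I\subseteq[s].
\end{equation}
The function $\KL(Y_I)-|I|L/m$ is supermodular, so the union of all its maximizers is a maximizer. This union is invariant under permutations within the classes, so it equals $\bigcup_{j\in I'}P_j$ for some $I'\subseteq J$. There the function is at most $\KL(G_{I'})-w(I')\le\theta$, which proves \eqref{eq:partial}.

{\em Step 3: the second moment.} Let $y^1,\dots,y^m\in\F^s$ be the rows of the submatrix of $\tilde A$ selected by $\pi$, and put $\mathcal L_I(\pi)=\prod_{i=1}^mF_I(y^i_I)$. Let $\Omega_\pi$ be the event that
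$$
r(x_\pi,z_\pi)\le\ell_0+2\tau\qquad\mbox{and}\qquad\mathcal L_I(\pi)\le e^{|I|L+2\theta m}\ \mbox{ for all }I\subseteq[s].
$$
Define $Z=n^{-s}\sum_\pi\mathcal L_{[s]}(\pi)\mathbf 1_{\Omega_\pi}$. Then $\E Z$ is the probability of $\Omega_\pi$ when the $y^i$ are independent copies of $Y$. Under that law the first condition fails with probability $o(1)$, by the law of large numbers. The functions $\log F_I$ are uniformly bounded, so by \eqref{eq:partial} and Hoeffding's inequality the second fails with probability at most $2^se^{-c'm}$. As $s=O(m/L)$, we have $\E Z\ge1/2$ for large $L$.

Suppose that $\pi$ and $\pi'$ agree exactly on $I$. Conditioning on their common columns gives
$$
\E\bigl[\mathcal L_{[s]}(\pi)\mathcal L_{[s]}(\pi')\mathbf 1_{\Omega_\pi\cap\Omega_{\pi'}}\bigr]
\le\E\bigl[\mathcal L_I(\pi)^2\,\mathbf 1\{\mathcal L_I(\pi)\le e^{|I|L+2\theta m}\}\bigr]\le e^{|I|L+2\theta m}.
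$$
Such pairs form a fraction at most $n^{-|I|}$ of all pairs, and $e^L/n=O(1)$. Hence, for large $L$,
$$
\E Z^2\le e^{2\theta m}(1+e^L/n)^s\le e^{3\theta m},\qquad\PP(Z>0)\ge\frac{(\E Z)^2}{\E Z^2}\ge e^{-4\theta m}.
$$

{\em Step 4: concentration.} The quantity $\Xi=\min_\pi r(x_\pi,z_\pi)$ is a Lipschitz function of $\tilde A$, with constant $(\|a\|_2+\|b\|_2)/\sqrt m$. By (F5) it deviates from its mean by $\tau$ in a given direction with probability at most $e^{-5\theta m}$. Step 3 shows that $\PP(\Xi\le\ell_0+2\tau)\ge e^{-4\theta m}$, which forces $\E\,\Xi\le\ell_0+3\tau$. So $\Xi\le\ell_0+4\tau$ with probability at least $1-e^{-5\theta m}$. The theorem follows from \eqref{eq:gap} and Lemma \ref{le:quot}.
\end{proof}

\section{Appendix: Proof of Lemma \ref{le:main}}

We need one more lemma. It is a special case of Edmonds' theory of submodular functions \cite{Ed}, and we include the short proof.

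\begin{lemma}\label{le:repair}
Let $f$ be a supermodular function on the subsets of a finite set $J$, with $f(\emptyset)=0$. There are $e_j\ge0$ such that $e(I)\ge f(I)$ for all $I$, and $e(J)\le\max f$.
\end{lemma}

\begin{proof}
Among all $e\ge0$ with $e(I)\ge f(I)$ for every $I$, take one that minimizes $e(J)$. Call $I$ tight if $e(I)=f(I)$. By supermodularity, the union $I^*$ of all tight sets is tight. By minimality, every $j$ with $e_j>0$ lies in a tight set. Hence $e(J)=e(I^*)=f(I^*)$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{le:main}]
It is enough to obtain errors bounded by an absolute multiple of $\delta$. The constants $K,B,p,\eta,R,\zeta,n$ below are chosen in this order and depend only on $\delta$, as do the constants in $O(\cdot)$. We choose $L_0$ last. Since $k\le m/L_0$, any term $O(k+\log m)$ is then as small a multiple of $m$ as we wish. None of the events used depends on $x$ or $z$, nor on $S$ in case (i).

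{\em Step 1: removing the tail of $z$.} Choose an integer $K\ge(19/\delta)^2$. Let $T$ index the $K^2k$ largest entries of $z$ outside $S$, and let $y=z-z_{S\cup T}$. By \eqref{eq:normal}, $\lambda\|y\|_1\le1$ and $\lambda\|y\|_\infty\le1/(K^2k)$. So \eqref{eq:up2} gives
$$
\|Ay\|_2\le(1+9/\sqrt K)(1/K+\lambda\|y\|_1)\le\lambda\|y\|_1+\delta .
$$
Replacing $z$ by $z-y$ preserves \eqref{eq:normal} and $z_S$, and increases $r(x,z)+\lambda\|z_{S^c}\|_1$ by at most $\delta$. We may thus assume that $z=z_S+z_T$. Put $s=(K^2+1)k$. By Lemma \ref{le:upper} we may also assume that
\begin{equation}\label{eq:B}
\|Av\|_2\le B\|v\|_2\qquad(v\in\Sigma_s),
\end{equation}
where $B=B(K)\ge1$. In particular $r(x,z)\le B$. With $h$ the binary entropy function, choose $p\in(0,1/8)$ so small that
\begin{equation}\label{eq:p}
\bigl((1-4p)^{-1/2}-1\bigr)B\le\delta,\qquad\frac{h(4p)+3p+4p(K^2+1)}{1-4p}\le\delta^2 .
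\end{equation}

{\em Step 2: bounding the norms.} Condition \eqref{eq:normal} allows $x$ and $z$ to be very large, so we shrink their common part. We first show that, for some $\eta>0$ and with probability at least $1-e^{-m}$,
\begin{equation}\label{eq:ball}
\#\{i:|(\tilde Av)_i|<\eta\|v\|_2\}\le pm\qquad\mbox{for all }v\in\Sigma_s .
\end{equation}
For a fixed unit vector $v'$, the probability that more than $pm/2$ entries of $\tilde Av'$ have modulus at most $2\eta$ is at most $2^m(2\eta)^{pm/2}$. Choose $\eta$ so that this is at most $e^{-(K^2+3)m}$. Take an $\eta\sqrt p/(2B)$-net of the unit sphere of each $s$-dimensional coordinate subspace. Together these nets have at most $e^{sL+O(k)}\le e^{(K^2+2)m}$ points, so a union bound applies. If $v'$ is the net point near a unit vector $v$, then by \eqref{eq:B} at most $pm/4$ entries of $\tilde A(v-v')$ exceed $\eta$ in modulus. This proves \eqref{eq:ball}.

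Let $R=B^2/(p\eta\delta)$, $t=\min\{1,R/\|z_S\|_2\}$ and $u=x-z_S$. Set
$$
\bar x=tz_S+u,\qquad\bar z=tz_S+z_T .
$$
Since $\|u\|_2,\|z_T\|_2\le1$, both vectors have norm at most $R+1$. Also $\bar x-\bar z=x-z$, and
\begin{equation}\label{eq:shrink}
\|\bar x\|_1-\|\bar z_S\|_1\ge\|x\|_1-\|z_S\|_1,\qquad\Gamma(\bar x,\bar z)\ge\Gamma(x,z_S).
\end{equation}
The first inequality is the triangle inequality. The second holds because $(\bar x-c\bar z)_S=x-(1-t+tc)z_S$, and $|1-t+tc|\le1$ when $|c|\le1$.

We claim that, for all but $3pm$ rows $i$,
\begin{equation}\label{eq:rows}
\Bigl|\bigl(|\tilde A\bar x|-|\tilde A\bar z|\bigr)_i-\bigl(|\tilde Ax|-|\tilde Az|\bigr)_i\Bigr|\le\delta .
\end{equation}
This is trivial if $t=1$. Otherwise write $Z,U,V$ for the $i$th entries of $\tilde Az_S$, $\tilde Au$, $\tilde Az_T$. By \eqref{eq:B} and \eqref{eq:ball}, all but $3pm$ rows have $t|Z|\ge\eta R$ and $|U|,|V|\le B/\sqrt p$. We use the elementary inequality
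$$
0\le|Z+U|-|Z|-\frac{{\rm Re}(\overline ZU)}{|Z|}\le\frac{|U|^2}{2|Z|}.
$$
On these rows it shows that $|Z+U|-|Z+V|$ and $|tZ+U|-|tZ+V|$ are both within $\delta/2$ of ${\rm Re}(\overline Z(U-V))/|Z|$. This proves \eqref{eq:rows}.

{\em Step 3: forming the blocks.} Round the real and imaginary parts of all entries of $\bar x,\bar z$ toward zero to multiples of $\zeta/\sqrt k$, and call the results $x',z'$. Choose $\zeta$ so that each of the two error vectors has $\ell_2$ norm at most $\delta/B$ and $\ell_1$ norm at most $\delta/\lambda$. Let
$$
H=\bigl\{l:\ |x'_l|^2+|z'_l|^2>2(R+1)^2/(pk)\bigr\},\qquad\mbox{so that }|H|\le pk .
$$
Outside $H$ the pair $(x'_l,z'_l)$ takes $O(1)$ values. Partition $S\setminus H$ and $T\setminus H$ separately into the nonempty level sets $S_j$ of this pair. Put
$$
v_j=|S_j|^{-1/2}\mathbf 1_{S_j},\qquad w_j=|S_j|L/m .
$$
The level sets in $T$ are indexed by $J_1$, and those in $S$ by elements of $J_0$. Add to $J_0$, with weight zero, the at most two vectors obtained from $x'_H,z'_H$ by the Gram--Schmidt process. In case (ii), give weight zero to all of $J_0$.

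The family $(v_j)_{j\in J}$ is orthonormal and has at most $n=O(1)$ members. We have $x'=\sum a_jv_j$ and $z'=\sum b_jv_j$ with $a_j=0$ on $J_1$. Moreover $w(J)\le K^2+1$, $\|a-b\|_2\le3$, and
\begin{equation}\label{eq:a1}
\sum_{J_1}\sqrt{2w_j}\,|b_j|\le\lambda\|z_T\|_1,\qquad\Gamma(a,b)=\Gamma(x',z')\ge\Gamma(x,z_S)-2\delta .
\end{equation}
In case (i), $w(J_0)\le kL/m$. Also $\lambda\|(x'-z')_H\|_1\le3\sqrt{2p}\le5\delta$, so \eqref{eq:shrink} gives
\begin{equation}\label{eq:a2}
\sum_{J_0}\sqrt{2w_j}\,(|a_j|-|b_j|)=\lambda\bigl(\|x'_{S\setminus H}\|_1-\|z'_{S\setminus H}\|_1\bigr)\ge\lambda(\|x\|_1-\|z_S\|_1)-7\delta .
\end{equation}

For $0\le q\le s$, we count the subfamilies $(v_j)_{j\in I}$ with $w(I)=qL/m$ that can arise. Their level sets of positive weight cover $q$ coordinates, and can be chosen in at most $\binom Nqn^q\le e^{qL+O(k)}$ ways. In case (ii), the level sets inside the fixed set $S$ can be chosen in $e^{O(k)}$ ways. There are at most $e^{pkL+O(k)}$ choices of $H$. Given $H$, the pair $(x'_H,z'_H)$ is determined by an integer vector with $O(k)$ entries and squared norm $O(k)$, and there are $e^{O(k)}$ such vectors. The number of subfamilies is therefore at most
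\begin{equation}\label{eq:count}
e^{qL+pm+O(k)} .
\end{equation}

{\em Step 4: the random vector.} Partition $\F$ into the outer cell $\{|y|>B\sqrt{n/p}\}$ and $O(1)$ cells of positive measure and diameter at most $\delta/(2\sqrt n(R+1))$. Given a subfamily $(v_j)_{j\in I}$ and a set $E$ of rows, record for each $i\in E$ the cells containing $(\tilde Av_j)_i$, $j\in I$. Let $\mathcal K(I,E)$ be the relative entropy of the empirical distribution of these records with respect to their law under $\gamma^I$.

For a fixed subfamily and a fixed $E$, the records are independent samples from that law. There are at most $e^{h(4p)m}$ sets $E$ with $|E|\ge(1-4p)m$. By (F3), \eqref{eq:count} and \eqref{eq:p}, with probability at least $1-e^{-pm}$,
\begin{equation}\label{eq:types}
\mathcal K(I,E)\le\frac{w(I)+h(4p)+3p}{1-4p}\le w(I)+\delta^2
\end{equation}
for all such $E$ and all subfamilies that can arise.

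Now let $E$ consist of the rows that satisfy \eqref{eq:rows} and in which no $(\tilde Av_j)_i$, $j\in J$, lies in the outer cell. By \eqref{eq:B}, $|E|\ge(1-4p)m$. Pick $i\in E$ uniformly. Given $i$, draw the $G_j$ independently, each from $\gamma$ conditioned on the cell containing $(\tilde Av_j)_i$. The density of $G_I$ is constant on products of cells, so $\KL(G_I)=\mathcal K(I,E)$.

The bound on the diameters shows that $\ell_{a,b}(G)$ is within $\delta$ of $(|\tilde Ax'|-|\tilde Az'|)_i$. Combining this with \eqref{eq:rows}, the rounding errors and \eqref{eq:p}, we get
\begin{equation}\label{eq:a3}
\bigl(\E\,\ell_{a,b}(G)^2\bigr)^{1/2}\le\frac{r(x,z)+2\delta}{\sqrt{1-4p}}+2\delta\le r(x,z)+6\delta .
\end{equation}

{\em Step 5: correcting the weights.} Apply Lemma \ref{le:repair} to $f(I)=\KL(G_I)-w(I)$. By \eqref{eq:types} we obtain $e\ge0$ with $e(J)\le\delta^2$ such that the weights $w+e$ satisfy \eqref{eq:entropy}. They define a model $\M$. Passing from $w$ to $w+e$ increases the size by at most $\delta^2$, and changes the gain and the cost by at most
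$$
\sum_j\sqrt{2e_j}\,|a_j-b_j|\le\sqrt{2e(J)}\,\|a-b\|_2\le5\delta .
$$
Both parts of the lemma now follow from \eqref{eq:a1}, \eqref{eq:a2} and \eqref{eq:a3}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{CLM} J. Chen, L. Lai and A. Maleki, Phase transitions in phase-only compressed sensing, arXiv:2501.11905.

\bibitem{CM} J. Chen and A. Maleki, Instance optimal sparse recovery from nonlinear observations: a unified framework, arXiv:2609.02120.

\bibitem{CT} T. M. Cover and J. A. Thomas, {\em Elements of Information Theory}, 2nd ed., Wiley, 2006.

\bibitem{De} B. Derrida, A generalization of the random energy model which includes correlations between energies, {\em J. Physique Lett.} 46 (1985), 401--407.

\bibitem{DT} D. L. Donoho and J. Tanner, Counting faces of randomly projected polytopes when the projection radically lowers dimension, {\em J. Amer. Math. Soc.} 22 (2009), 1--53.

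\bibitem{Ed} J. Edmonds, Submodular functions, matroids, and certain polyhedra, in {\em Combinatorial Structures and their Applications}, Gordon and Breach, 1970, 69--87.

\bibitem{EK} A. El Gamal and Y.-H. Kim, {\em Network Information Theory}, Cambridge University Press, 2011.

\bibitem{Fr} A. M. Frieze, On the independence number of random graphs, {\em Discrete Math.} 81 (1990), 171--175.

\bibitem{GWX} B. Gao, Y. Wang and Z. Xu, Stable signal recovery from phaseless measurements, {\em J. Fourier Anal. Appl.} 22 (2016), 787--808; arXiv:1504.01085.

\bibitem{Go} Y. Gordon, Some inequalities for Gaussian processes and applications, {\em Israel J. Math.} 50 (1985), 265--289.

\bibitem{Ki} W. F. Kibble, A two-variate gamma type distribution, {\em Sankhy\=a} 5 (1941), 137--150.

\bibitem{MZ} A. Montanari and K. Zhou, Overparametrized linear dimensionality reductions: from projection pursuit to two-layer neural networks, arXiv:2206.06526.

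\bibitem{Ta} M. Talagrand, Transportation cost for Gaussian and other product measures, {\em Geom. Funct. Anal.} 6 (1996), 587--600.

\bibitem{VX} V. Voroninski and Z. Xu, A strong restricted isometry property, with an application to phaseless compressed sensing, {\em Appl. Comput. Harmon. Anal.} 40 (2016), 386--395.

\bibitem{WX} Y. Wang and Z. Xu, Phase retrieval for sparse signals, {\em Appl. Comput. Harmon. Anal.} 37 (2014), 531--544.

\bibitem{Wo} P. Wojtaszczyk, Stability and instance optimality for Gaussian measurements in compressed sensing, {\em Found. Comput. Math.} 10 (2010), 1--13.

\bibitem{XX21} Y. Xia and Z. Xu, The recovery of complex sparse signals from few phaseless measurements, {\em Appl. Comput. Harmon. Anal.} 50 (2021), 1--15.

\bibitem{XX25} Y. Xia and Z. Xu, Instance optimality in phase retrieval, arXiv:2510.22578.

\end{thebibliography}

\end{document}
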